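\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[A short proof for a zero mass scalar field equation]{A short proof of the existence of a positive solution to a scalar field equation with zero mass at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Clapp and Maia that the problem
\[
-\Delta u+V(x)u=f(u),\qquad u\in D^{1,2}(\R^N),\quad N\geq3,
\]
has a positive solution when $f$ is supercritical at zero and subcritical at infinity, and $V$ decays suitably. We test the energy on the pointwise maximum of two translated solutions of the limit problem, instead of their sum. An exact identity and Sobolev's inequality then take the place of the interaction estimates. The proof needs neither a splitting lemma nor a deformation on the Nehari manifold.
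\end{abstract}

\maketitle

\section{Introduction}

We consider the problem
\begin{equation}
-\Delta u+V(x)u=f(u),\qquad u\in D^{1,2}(\R^N), \tag{$\wp_V$}\label{prob}
\end{equation}
in dimension $N\geq3$, with a potential that vanishes at infinity. Our purpose is to give a short proof of the existence theorem of Clapp and Maia \cite{cm}.

The study of the limit problem
\begin{equation}
-\Delta u=f(u),\qquad u\in D^{1,2}(\R^N), \tag{$\wp_0$}\label{pinf}
\end{equation}
goes back to Berestycki and Lions \cite{bl}, who found a positive radial solution for nonlinearities that are supercritical at zero and subcritical at infinity. Benci, Grisanti and Micheletti \cite{bgm} showed that a nonzero potential $V\leq0$ produces a ground state of \eqref{prob}, whereas a nonzero potential $V\geq 0$ rules one out. Clapp and Maia obtained a positive solution regardless of the sign of $V$. Later, Maia, Pina and Ruviaro \cite{mpr} used the Pohozaev manifold to treat other nonlinearities, under additional conditions on the first and second derivatives of $V$.

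Write $2^*:=\frac{2N}{N-2}$ and $F(s):=\int_0^sf$, and let $S$ be the best constant in Sobolev's inequality. The hypotheses of \cite{cm} are the following.

\begin{enumerate}
\item[$(V1)$] $V\in L^{N/2}(\R^N)\cap L^r(\R^N)$ with $r>N/2$, and $V^-:=\min\{V,0\}$ satisfies $\int_{\R^N}|V^-|^{N/2}<S^{N/2}$.

\item[$(V2)$] $V(x)\leq A_0(1+|x|)^{-\kappa}$ in $\R^N$, for some $A_0>0$ and $\kappa>\max\{2,N-2\}$.

\item[$(f1)$] $f\in\mathcal C^1[0,\infty)$ and, for some $A_1>0$ and $2<p<2^*<q$,
\[
\max\{|F(s)|,\ s|f(s)|,\ s^2|f'(s)|\}\leq A_1\min\{s^p,s^q\}\qquad\text{for all }s>0.
\]

\item[$(f2)$] For some $\theta>2$ and all $s>0$, \ $0\leq\theta F(s)\leq f(s)s<f'(s)s^2$.

\item[$(f3)$] $g(s):=sf'(s)/f(s)$ is decreasing in $(0,\infty)$, and
\[
\lim_{s\to\infty}g(s)<2^*-1<\lim_{s\to0}g(s).
\]
\end{enumerate}

\begin{theorem}[Clapp and Maia]\label{thm:main}
If $(V1)$, $(V2)$ and $(f1)$--$(f3)$ hold, then \eqref{prob} has a positive solution.
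\end{theorem}

The general plan, both here and in \cite{cm}, comes from the work of Benci and Cerami \cite{bc}, Bahri and Li \cite{bli}, and Bahri and Lions \cite{bal} on the positive mass case. Let $I_V$ be the energy, let $\omega$ be the positive solution of \eqref{pinf}, and let $c_0:=I_0(\omega)$. One uses a barycenter and a family of functions with two bumps to produce a min-max value in $(c_0,2c_0)$.

The main difficulty is to keep the energy of this family below $2c_0$. In \cite{cm}, as in \cite{bli,ew,mpr}, the two bumps are added. One then has to expand the energy of the sum, estimate the leading interaction, show that the other terms are smaller, and follow the projection of the sum onto the constraint.

We take the pointwise maximum of the bumps instead. With $u\vee v:=\max\{u,v\}$ and $u\wedge v:=\min\{u,v\}$, one has
\begin{equation}\label{eq:lattice}
I_V(u\vee v)=I_V(u)+I_V(v)-I_V(u\wedge v).
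\end{equation}
If $u$ and $v$ are translates of $\omega$ at distance of order $R$, then $u\wedge v$ is small. So its energy is \emph{positive}, and at least of order $|u\wedge v|_{2^*}^2$. As $u\wedge v$ is of size $R^{2-N}$ on a ball of radius $R$, the gain in \eqref{eq:lattice} is at least of order $R^{2-N}$, which outweighs the effect of the potential. No expansion is needed. The identity \eqref{eq:lattice} is classical, and maxima of bumps appear in the max-min construction of Cerami, Passaseo and Solimini \cite{cps}. We have not seen it used to obtain the bound $2c_0$ in the scheme of Bahri and Li.

The rest of the proof is also shorter than in \cite{cm}. We assume from the start that there is no solution. Then a Palais--Smale sequence below $2c_0$ is a single escaping bump, and Fatou's lemma suffices to prove it. We also carry out the min-max in the whole space, so $I_V$ only has to be of class $\mathcal C^1$. This removes the Orlicz spaces, the Brezis--Lieb decompositions, the splitting lemma and the deformation theory on $\mathcal C^1$-manifolds. We do rely on the same three published theorems about the autonomous problem \eqref{pinf} as \cite{cm} does. Apart from them, we use only textbook results.

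Section \ref{sec:limit} states those three theorems. Section \ref{sec:var} contains the variational framework and the compactness argument. In Section \ref{sec:exist} we estimate the energy of the maximum and prove Theorem \ref{thm:main}.

\section{The limit problem}\label{sec:limit}

We write $D:=D^{1,2}(\R^N)$, with scalar product $\langle u,v\rangle:=\int\nabla u\cdot\nabla v$ and norm $\|\cdot\|$. Integrals with no domain are taken over $\R^N$, and $|\cdot|_t$ is the norm of $L^t(\R^N)$. The letter $C$ stands for positive constants that may change from line to line.

By $(f1)$ and $(f2)$, $f(0)=0$ and $f>0$ in $(0,\infty)$. We set $f(s):=0$ for $s<0$. Then, for all $s\in\R$,
\begin{equation}\label{eq:growth}
\begin{gathered}
0\leq f(s)\leq A_1\min\{|s|^{p-1},|s|^{q-1}\}\leq A_1|s|^{2^*-1},\\
0\leq F(s)\leq A_1|s|^{2^*}.
\end{gathered}
\end{equation}
Under $(f1)$--$(f3)$, the following results are known.

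\begin{enumerate}
\item[(i)] Problem \eqref{pinf} has a positive radial solution (Berestycki and Lions \cite[Theorem 4]{bl}).

\item[(ii)] Every positive solution of \eqref{pinf} is radial about some point and is bounded by $C(1+|x|)^{2-N}$ (V\'etois \cite[Theorem 1.1 and Corollary 1.2]{v}). In particular, it is a classical solution.

\item[(iii)] There is at most one positive radial solution $u$ of \eqref{pinf} for which $|x|^{N-2}u(x)$ has a finite positive limit as $|x|\to\infty$ (Erbe and Tang \cite[Theorem 2 and the remark after it]{et}; see also \cite[Chapter 6]{fl}).
\end{enumerate}
Hypothesis $(f3)$ enters the proof only through (iii).

\begin{proposition}\label{prop:limit}
The positive solutions of \eqref{pinf} are the translates $\omega_y:=\omega(\cdot-y)$, $y\in\R^N$, of a single function $\omega$. There are $A_2,A_3>0$ such that
\begin{equation}\label{eq:decay}
A_2(1+|x|)^{2-N}\leq\omega(x)\leq A_3(1+|x|)^{2-N}\qquad\text{for all }x\in\R^N.
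\end{equation}
\end{proposition}

\begin{proof}
Let $u$ be a positive radial solution. By (ii) and \eqref{eq:growth}, the function $-t^{N-1}u'(t)=\int_0^tf(u(s))s^{N-1}\,\mathrm ds$ has a finite positive limit as $t\to\infty$. By l'H\^opital's rule, so does $t^{N-2}u(t)$. This gives \eqref{eq:decay} for $u$, and the statement follows from (i)--(iii).
\end{proof}

\section{The variational setting}\label{sec:var}

By $(V1)$ and the inequalities of H\"older and Sobolev, $\|u\|_V^2:=\int(|\nabla u|^2+Vu^2)$ defines an equivalent norm on $D$. By \eqref{eq:growth}, the functional
\[
I_V(u):=\frac12\|u\|_V^2-\int F(u)
\]
is of class $\mathcal C^1$ on $D$, and its critical points are the solutions of \eqref{prob}. We set
\[
\mathcal N_V:=\{u\in D\smallsetminus\{0\}:I_V'(u)u=0\},\qquad c_0:=I_0(\omega),
\]
where $I_0$ is the functional with $V=0$. The next lemma is standard. It applies to $V=0$ as well, and shows that $c_0>0$.

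\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] There are $a,\varrho>0$ such that $I_V(u)\geq a|u|_{2^*}^2$ if $|u|_{2^*}\leq\varrho$.
\item[(b)] For $u\in\mathcal N_V$, the function $t\mapsto I_V(tu)$ increases strictly in $[0,1]$, decreases strictly in $[1,\infty)$, and tends to $-\infty$.
\item[(c)] Every nonzero critical point of $I_V$ is positive.
\end{enumerate}
\end{lemma}

\begin{proof}
(a): By Sobolev's inequality and \eqref{eq:growth}, $I_V(u)\geq C|u|_{2^*}^2-A_1|u|_{2^*}^{2^*}$.

(b): Since $\int f(u)u=\|u\|_V^2>0$, the set $\{u>0\}$ has positive measure, and
\[
\frac{\mathrm d}{\mathrm dt}I_V(tu)=t\int_{\{u>0\}}\Big(\frac{f(u)}{u}-\frac{f(tu)}{tu}\Big)u^2.
\]
By $(f2)$, $f(s)/s$ is strictly increasing in $(0,\infty)$, and $F(ts)\geq t^\theta F(s)$ for $t\geq1$. The claim follows.

(c): Testing with $u^-:=u\wedge0$ gives $\|u^-\|_V^2=0$, so $u\geq0$. By $(V2)$, $-\Delta u+A_0u\geq0$ in the weak sense. The weak Harnack inequality \cite[Theorem 8.18]{gt} gives $u>0$.
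\end{proof}

Thus it suffices to show that the following assumption is contradictory:
\begin{equation}
\text{$0$ is the only critical point of $I_V$.}\tag{$H$}\label{H}
\end{equation}

We need a variant of Lions' vanishing lemma \cite{l}. Versions in $D$ can be found in \cite{cm,me}; we give a direct proof.

\begin{lemma}\label{lem:vanishing}
Let $(u_k)$ and $(v_k)$ be bounded in $D$. Then either $\int f(u_k)v_k\to0$ or, along a subsequence, there are $z_k\in\R^N$ such that $v_k(\cdot+z_k)\rightharpoonup w\neq0$ weakly in $D$.
\end{lemma}

\begin{proof}
Tile $\R^N$ by unit cubes $K$. For $v\in D$, let $v_K$ be its mean on $K$ and let $\delta(v):=\sup_K|v|_{L^p(K)}$. The function $\mu(t):=\min\{|t|^p,|t|^q\}$ satisfies $\mu(v)\leq2^q(|v_K|^q+|v-v_K|^p)$. Moreover, $|v_K|\leq\delta(v)$ and $|v-v_K|_{L^p(K)}\leq2\delta(v)$. So the inequalities of Jensen and Poincar\'e--Sobolev give
\[
\int_K\mu(v)\leq C\delta(v)^{q-2^*}\int_K|v|^{2^*}+C\delta(v)^{p-2}\int_K|\nabla v|^2.
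\]
If the second alternative fails, then $\delta(v_k)\to0$ by Rellich's theorem. Summing over $K$, we get $\int\mu(v_k)\to0$.

Let $\varepsilon\in(0,1)$. Distinguishing the cases $|t|\leq\varepsilon|s|$ and $|s|<|t|/\varepsilon$ in \eqref{eq:growth}, we find that
\[
|f(s)t|\leq A_1\varepsilon|s|^{2^*}+A_1\varepsilon^{1-q}\mu(t)\qquad\text{for all }s,t\in\R.
\]
Hence $\limsup_k\int|f(u_k)v_k|\leq C\varepsilon$, and $\varepsilon$ is arbitrary.
\end{proof}

As usual, $(u_k)$ is called a $(PS)_d$-sequence for $I_V$ if $I_V(u_k)\to d$ and $I_V'(u_k)\to0$ in the dual of $D$.

\begin{proposition}[Compactness]\label{prop:compact}
Assume \eqref{H}, and let $(u_k)$ be a $(PS)_d$-sequence for $I_V$ with $0<d<2c_0$. Then $d=c_0$ and, along a subsequence, $\|u_k-\omega_{y_k}\|\to0$ for some $y_k\in\R^N$ with $|y_k|\to\infty$.
\end{proposition}

\begin{proof}
We pass to subsequences without further mention. By $(f2)$,
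\[
\Big(\frac12-\frac1\theta\Big)\|u_k\|_V^2\leq I_V(u_k)-\frac1\theta I_V'(u_k)u_k,
\]
so $(u_k)$ is bounded. By \eqref{eq:growth} and Rellich's theorem, its weak limit is a critical point of $I_V$. Hence $u_k\rightharpoonup0$, by \eqref{H}.

It follows that $u_k^2\rightharpoonup0$ in $L^{N/(N-2)}(\R^N)$, so $\int|V|u_k^2\to0$. Since $|\int Vu_k\varphi|\leq C(\int|V|u_k^2)^{1/2}\|\varphi\|$ for $\varphi\in D$, we see that $(u_k)$ is also a $(PS)_d$-sequence for $I_0$. Therefore, every weak limit of translates of $u_k$ is a critical point of $I_0$. By Lemma \ref{lem:basic}(c) and Proposition \ref{prop:limit}, such a limit is $0$ or a translate of $\omega$.

As $d>0$, the quantity $\int f(u_k)u_k=\|u_k\|^2+o(1)$ does not tend to $0$. So Lemma \ref{lem:vanishing} provides $y_k$ with $u_k(\cdot+y_k)\rightharpoonup\omega$, and $|y_k|\to\infty$ because $u_k\rightharpoonup0$. Set $v_k:=u_k-\omega_{y_k}$, so that $v_k(\cdot+y_k)\rightharpoonup0$.

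Suppose that $v_k(\cdot+z_k)\rightharpoonup w\neq0$ for some $z_k$. Then $|z_k-y_k|\to\infty$. Hence $u_k(\cdot+z_k)\rightharpoonup w$, and $w$ is a translate of $\omega$. The function $G(s):=\frac12f(s)s-F(s)$ is nonnegative, and
\[
\int G(u_k)=I_0(u_k)-\tfrac12I_0'(u_k)u_k\to d,\qquad\int G(w)=\int G(\omega)=c_0.
\]
For each $L>0$, the balls $B_L(y_k)$ and $B_L(z_k)$ are eventually disjoint. So Fatou's lemma gives $d\geq\int_{B_L(0)}(G(\omega)+G(w))$. Letting $L\to\infty$ we get $d\geq2c_0$, contrary to our hypothesis.

Thus $\int f(u_k)v_k\to0$ by Lemma \ref{lem:vanishing}, and
\[
\|v_k\|^2=I_0'(u_k)v_k+\int f(u_k)v_k-\langle\omega,v_k(\cdot+y_k)\rangle\to0.
\]
Consequently, $d=\lim_kI_0(u_k(\cdot+y_k))=c_0$.
\end{proof}

Our Palais--Smale sequences come from the general minimax principle \cite[Theorem 2.8]{w}, which we use in the following form.

\begin{theorem}\label{thm:minimax}
Let $I\in\mathcal C^1(D,\R)$, let $M_0$ be a closed subset of a compact metric space $M$, and let $\Gamma_0\subset\mathcal C(M_0,D)$. Set $\Gamma:=\{\gamma\in\mathcal C(M,D):\gamma|_{M_0}\in\Gamma_0\}$, and assume that
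\[
\sup_{\gamma\in\Gamma_0}\max_{M_0}I\circ\gamma<d:=\inf_{\gamma\in\Gamma}\max_MI\circ\gamma<\infty.
\]
Then, for any $\gamma_k\in\Gamma$ with $\max_MI\circ\gamma_k\to d$, there is a $(PS)_d$-sequence $(v_k)$ for $I$ such that $\operatorname{dist}(v_k,\gamma_k(M))\to0$.
\end{theorem}

\section{Existence of a positive solution}\label{sec:exist}

We first bound the effect of the potential on one bump.

\begin{lemma}\label{lem:V}
There is $\tau>N-2$ such that
\[
I_V(s\omega_y)\leq I_0(s\omega)+Cs^2|y|^{-\tau}\qquad\text{for all }s\geq0,\ y\neq0.
\]
\end{lemma}

\begin{proof}
By $(V2)$ we can choose $\tau$ with $N-2<\tau<\min\{\kappa,2N-4,\kappa+N-4\}$. Then $\sigma:=\kappa+2N-4-\tau>N$. The larger of $1+|x|$ and $1+|x-y|$ is at least $|y|/2$. So, by $(V2)$ and \eqref{eq:decay},
\[
V(x)\omega_y^2(x)\leq\frac{C}{(1+|x|)^{\kappa}(1+|x-y|)^{2N-4}}\leq\frac{C|y|^{-\tau}}{\min\{1+|x|,1+|x-y|\}^{\sigma}}.
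\]
Integrating, we get $\int V\omega_y^2\leq C|y|^{-\tau}$.
\end{proof}

Fix a unit vector $e\in\R^N$. Using Lemma \ref{lem:basic}(b), fix also $T>2$ such that $I_0(s\omega)\leq-2c_0$ for all $s\geq T/2$. The next estimate is the heart of the proof.

\begin{proposition}\label{prop:main}
If $R$ is large enough then, for all $s,t\in[0,T]$ and $|y|=1$,
\[
I_V(s\omega_{Ry}\vee t\omega_{2Re})<2c_0,
\]
and the left-hand side is negative when $s+t=T$.
\end{proposition}

\begin{proof}
Set $u:=s\omega_{Ry}$ and $v:=t\omega_{2Re}$, with $R\geq1$. At almost every point, the pairs $(u\vee v,\nabla(u\vee v))$ and $(u\wedge v,\nabla(u\wedge v))$ coincide, in some order, with $(u,\nabla u)$ and $(v,\nabla v)$. This proves \eqref{eq:lattice}.

Every point of $\R^N$ is at distance at least $R/2$ from $Ry$ or from $2Re$. Hence
\[
\int(u\wedge v)^{2^*}\leq2T^{2^*}\int_{\{|x|\geq R/2\}}\omega^{2^*}\to0\qquad\text{as }R\to\infty,
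\]
so Lemma \ref{lem:basic}(a) applies to $u\wedge v$ for large $R$, uniformly in $s,t,y$. On the ball $B_R(0)$ we have $u\wedge v\geq A_2\min\{s,t\}(4R)^{2-N}$, by \eqref{eq:decay}. Since $|B_R(0)|^{2/2^*}=CR^{N-2}$, we obtain
\[
I_V(u\wedge v)\geq a|u\wedge v|_{2^*}^2\geq a_1\min\{s,t\}^2R^{2-N},
\]
with $a_1>0$ independent of $s,t,y,R$. Now \eqref{eq:lattice} and Lemma \ref{lem:V} yield
\begin{equation}\label{eq:key}
I_V(u\vee v)\leq I_0(s\omega)+I_0(t\omega)+CR^{-\tau}-a_1\min\{s,t\}^2R^{2-N}.
\end{equation}

We conclude with Lemma \ref{lem:basic}(b). If $\min\{s,t\}\geq\frac12$, the right-hand side of \eqref{eq:key} is at most $2c_0+CR^{-\tau}-\frac{a_1}4R^{2-N}$. Otherwise, it is at most $c_0+I_0(\omega/2)+CR^{-\tau}$. Both bounds are smaller than $2c_0$ for large $R$, because $\tau>N-2$ and $I_0(\omega/2)<c_0$. Finally, if $s+t=T$, then $\max\{s,t\}\geq T/2$, and the right-hand side is at most $-c_0+CR^{-\tau}$.
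\end{proof}

As a barycenter we take the map $\beta:D\to\R^N$ given by
\[
\beta(u):=\int\frac{x}{|x|}\,|\nabla u|^2.
\]
It is Lipschitz continuous on bounded sets, and $\beta(tu)=t^2\beta(u)$. By dominated convergence,
\begin{equation}\label{eq:beta}
\beta(\omega_y)-\|\omega\|^2\frac{y}{|y|}\to0\qquad\text{as }|y|\to\infty.
\end{equation}

\begin{lemma}\label{lem:gap}
If \eqref{H} holds, then $b:=\inf\{I_V(u):u\in\mathcal N_V,\ \beta(u)=0\}>c_0$.
\end{lemma}

\begin{proof}
Suppose that $b\leq c_0$, and take $u_k\in\mathcal N_V$ with $\beta(u_k)=0$ and $I_V(u_k)\to b$. Let $\Gamma$ be the set of paths $\gamma\in\mathcal C([0,1],D)$ with $\gamma(0)=0$ and $I_V(\gamma(1))<0$, and let $c:=\inf_{\gamma\in\Gamma}\max I_V\circ\gamma$. By Lemma \ref{lem:basic}(a), $c\geq a\varrho^2>0$. By Lemma \ref{lem:basic}(b), a long segment of the ray through $u_k$ gives a path $\gamma_k\in\Gamma$ with $\max I_V\circ\gamma_k=I_V(u_k)$. Hence $0<c\leq b\leq c_0$.

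Theorem \ref{thm:minimax} provides a $(PS)_c$-sequence, so $c=c_0$ by Proposition \ref{prop:compact}. Therefore $\max I_V\circ\gamma_k\to c$, and the $(PS)_c$-sequence can be chosen at distance $o(1)$ from the paths $\gamma_k$. By Proposition \ref{prop:compact} again, along a subsequence there are $t_k\geq0$ and $y_k\in\R^N$ with $\|t_ku_k-\omega_{y_k}\|\to0$ and $|y_k|\to\infty$. As $\beta(t_ku_k)=0$, this contradicts \eqref{eq:beta}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume \eqref{H}. On the cylinder $Q:=[0,T]\times\{z\in\R^N:|z|\leq1\}$ define
\[
\gamma_0(t,z):=\big(t|z|\,\omega_{Rz/|z|}\big)\vee\big(t(1-|z|)\,\omega_{2Re}\big),
\]
where the first entry is $0$ if $z=0$. The map $\gamma_0:Q\to D$ is continuous, because translations and the operation $\vee$ are continuous in $D$. Note that $\gamma_0(0,z)=0$, and that $\gamma_0(t,z)=t\omega_{Rz}$ if $|z|=1$.

By Proposition \ref{prop:main}, Lemmas \ref{lem:V} and \ref{lem:gap}, and \eqref{eq:beta}, we can fix $R$ so large that
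\begin{enumerate}
\item[(1)] $\max_QI_V\circ\gamma_0<2c_0$, and $I_V(\gamma_0(T,z))<0$ for $|z|\leq1$;
\item[(2)] $\max_{\partial Q}I_V\circ\gamma_0\leq c_0+CT^2R^{-\tau}<b$;
\item[(3)] $\beta(\gamma_0(t,z))\cdot z\geq0$ for $|z|=1$ and $t\in[0,T]$.
\end{enumerate}
Set
\[
\Gamma:=\{\gamma\in\mathcal C(Q,D):\gamma=\gamma_0\text{ on }\partial Q\},\qquad d:=\inf_{\gamma\in\Gamma}\max_QI_V\circ\gamma.
\]
By (1), $d<2c_0$. We claim that $d\geq b$.

Define $J(u):=\|u\|_V^{-2}\int f(u)u-1$ for $u\neq0$, and $J(0):=-1$. By \eqref{eq:growth}, $J$ is continuous on $D$. Its zero set is $\mathcal N_V$, and $J(u)>0$ if $I_V(u)<0$, because $f(s)s\geq2F(s)$. Given $\gamma\in\Gamma$, let $\Phi:=(J\circ\gamma,\beta\circ\gamma):Q\to\R\times\R^N$, and let $P$ be the nearest point projection onto $Q$. By Brouwer's theorem, the map $\xi\mapsto P(\xi-\Phi(\xi))$ has a fixed point $(t,z)\in Q$. Write $u:=\gamma(t,z)$.

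Since $J\circ\gamma$ is negative on $\{0\}\times\{|z|\leq1\}$ and positive on $\{T\}\times\{|z|\leq1\}$, the first component of the fixed point equation forces $0<t<T$ and $J(u)=0$. The second component says that $\beta(u)=-\lambda z$ for some $\lambda\geq0$, with $\lambda=0$ unless $|z|=1$. If $|z|=1$, then (3) gives $\lambda=0$ as well. Thus $u\in\mathcal N_V$ and $\beta(u)=0$, so $\max_QI_V\circ\gamma\geq b$. This proves the claim.

By (2) and Theorem \ref{thm:minimax}, $I_V$ has a $(PS)_d$-sequence. But $c_0<b\leq d<2c_0$, which contradicts Proposition \ref{prop:compact}. So \eqref{H} is false, and $I_V$ has a nonzero critical point. By Lemma \ref{lem:basic}(c), it is a positive solution of \eqref{prob}.
\end{proof}

\end{document}
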